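# Radiative corrections to coloured scalar annihilation in all colour channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive in closed form the full $\mathcal O(\alpha_s)$ correction to the S-wave annihilation of a scalar–antiscalar pair into gluons and light quarks. The result holds for any $SU(3)$ representation and is resolved into colour channels. It includes quartic and Yukawa loops with arbitrary masses, so that stop–antistop annihilation in SUSY-QCD is a special case. Together with the Sommerfeld factor it fixes all terms of relative order $\alpha_s(\alpha_s/v)^n$. The correction in a channel with Casimir $C_R$ exceeds the singlet one by $(7/4+\pi^2/48)\,C_R\,\alpha_s/\pi$ in pure gauge theory. The few-percent accuracy reported for the Sommerfeld approximation in an MSSM scenario therefore does not extend to general coloured scalars.

## 1 Introduction

The dark matter abundance is measured to better than one percent, $\Omega_{\rm CDM}h^2=0.120\pm0.001$ [1]. For a thermal relic $\chi$ it is determined by

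$$\dot n_\chi=-3Hn_\chi-\langle\sigma_{\rm eff}v\rangle\left(n_\chi^2-(n_\chi^{\rm eq})^2\right),$$

where $\sigma_{\rm eff}$ includes all partners close in mass to $\chi$ [2]. If one of them is a coloured scalar $\phi$, such as a stop, the process $\phi\phi^*\to gg$ can dominate. Calculations for general models multiply its tree-level rate by a Sommerfeld factor in each colour channel [3,4].

Klasen, Kovařík and Wiggering [5,6] evaluated the one-loop SUSY-QCD corrections for stops numerically. In their reference scenario the colour-summed correction, with the $1/v$ term removed, is below 3%. Ref. [6] concludes that the Sommerfeld effect alone is a good approximation and expects this to carry over to other coloured scalars. Testing this expectation requires the one-loop correction for a general representation. It is also needed in each colour channel separately, because the Sommerfeld effect reweights the channels.

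The closest analytic result is that of Martin and Younkin [7] for triplet scalars in the singlet channel, without gluino loops. For heavy quarks the singlet and octet channels are known [8,9]. Threshold coefficients also exist for squark and stop production, where a linear dependence on the Casimir of the pair was observed [10]. These contain the virtual corrections for triplets, but not the hard real emission that occurs in annihilation.

Here we compute the inclusive annihilation coefficients for all representations and channels. To our knowledge they have not been given beyond the case of Ref. [7], which we use only as a check.

## 2 Computational details of the radiative corrections

Let $\phi$ be a narrow complex scalar of pole mass $m$, in an irreducible representation $r$ with dimension $d_r$ and Casimir $C_r$. It may have quartic couplings, and Yukawa couplings to massive fermions. We count their loops as $\mathcal O(\alpha_s)$. Cubic scalar couplings are excluded.

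The final states are $gg$, $ggg$ and $gq\bar q$ with $n_f$ massless flavours. The coupling $\alpha_s=\alpha_s(\mu)$ is defined in the $\overline{\rm MS}$ scheme with all massive particles decoupled. We write $C_A=3$, $T_F=1/2$ and $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$.

For a relative velocity $v\sim\alpha_s$ we use the standard non-relativistic factorisation [11,12],

$$\sigma v=(\sigma v)_0\sum_{R=\mathbf 1,\mathbf 8,\mathbf{27}}w_R\,H_R\,S_R(v),\qquad H_R=1+\frac{\alpha_s}{\pi}K_R+\Delta_R^{\lambda}+\Delta_R^{h}.\tag{1}$$

It holds up to relative corrections of order $\alpha_s^2$, $\alpha_sv$ and $v^2$, modulo logarithms. Here $w_R$ are the tree-level weights, $S_R$ is the Sommerfeld factor, and $\Delta_R^{\lambda}$, $\Delta_R^h$ are the quartic and Yukawa loops. The hard coefficient $H_R$ is obtained by setting $v=0$ before integrating in $D=4-2\varepsilon$ dimensions [13].

Our main result is

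$$\boxed{K_R=K_g-\Big(\frac72+\frac{\pi^2}{8}\Big)C_r+\Big(\frac74+\frac{\pi^2}{48}\Big)C_R}\tag{2}$$

with $C_R=0,3,8$ for $R=\mathbf 1,\mathbf 8,\mathbf{27}$ and

$$K_g=\frac{\beta_0}{2}\ln\frac{\mu^2}{4m^2}+\Big(\frac{199}{18}-\frac{13\pi^2}{24}\Big)C_A-\frac{16}{9}T_Fn_f .$$

The other ingredients of Eq. (1) are given in Eqs. (3), (12), (13) and (15).

### 2.1 Tree level

We set $m=1$. Both scalars carry momentum $p$, and we choose all gluon polarisations with $e_i\cdot p=0$. Two kinds of tree vertex then vanish:

1. the cubic vertex joining an external gluon to an external scalar;
2. the vertex at which the pair annihilates into a single gluon.

The tree amplitude reduces to the seagull $g_s^2\,e_1\!\cdot e_2\,\Theta^{ab}$, where $\Theta^{ab}=\{T^a,T^b\}$.

The squared norm of $\Theta$ is $d_rC_r(4C_r-3)$. Its singlet part has squared norm $d_rC_r^2/2$. The $SU(3)$ identity $(d^{abc}T^aT^b)^2=C_r(4C_r+3)/12$ gives $d_rC_r(4C_r+3)/5$ for its octet part. Hence

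$$(\sigma v)_0=\frac{\pi\alpha_s^2C_r(4C_r-3)}{2d_rm^2},\quad w_{\mathbf 1}=\frac{C_r}{2(4C_r-3)},\quad w_{\mathbf 8}=\frac{4C_r+3}{5(4C_r-3)},\tag{3}$$

and $w_{\mathbf{27}}=1-w_{\mathbf 1}-w_{\mathbf 8}$ (cf. [3]).

### 2.2 Loop integrals

Write the gluon momenta as $k_{1,2}=p\mp q$, with $q^2=-1$ and $p\cdot q=0$. Rotational invariance makes the parity-even amplitude proportional to $e_1\cdot e_2$, and Bose symmetry then makes it symmetric in $a,b$. The parity-odd part does not interfere with the tree after the polarisation sum. We may therefore take $e_1=e_2=e$ with $e^2=-1$.

Define

$$y=e\cdot\ell,\qquad \int_\ell=\int\frac{\mathrm d^D\ell}{i\pi^{D/2}\Gamma(1+\varepsilon)},\qquad P_i(k)=(\ell+k)^2-M_i^2,\qquad\delta=M_1^2-M_2^2 .$$

We need the bubbles $B_\pm=B_0(\pm1;M_1,M_2)$ and $\hat B_1=B_0(4;M_1,M_1)$, the derivative $B_+'=\partial B_0/\partial k^2$ at $k^2=1$, and the triangles

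$$\{C_1,Y_1\}=\int_\ell\frac{\{1,y^2\}}{P_2(0)P_1(p)P_1(q)},\qquad\{\hat C_1,\hat Y_1\}=\int_\ell\frac{\{1,y^2\}}{P_1(p)P_1(q)P_1(-p)} .$$

The index 2 denotes $M_1\leftrightarrow M_2$. Averaging over the directions transverse to $p$ and $q$ allows the replacement

$$(k_1\cdot\ell)(k_2\cdot\ell)\to\ell^2+(D-2)y^2 .\tag{4}$$

Expressing the scalar products through the denominators then gives

$$4Y_1=-1-2M_1^2C_1-\frac{B_++B_-}{2}-\frac{\delta}{2}(B_+-B_-),\qquad4\hat Y_1=-1-2M_1^2\hat C_1-\hat B_1 .\tag{5}$$

With $M_i^2\to M_i^2-i0$, Feynman parameters give $\hat C_1=-\frac12\arcsin^2(1/M_1)$ and

$$C_1=-\int_0^1\frac{\mathrm dx}{2(1-x)}\ln\frac{xM_1^2+(1-x)M_2^2+x(1-x)}{xM_1^2+(1-x)M_2^2-x(1-x)} .$$

The gauge loops involve $(M_1,M_2)=(1,0)$, labelled $s$, and $(0,1)$, labelled $g$. In the latter case the triangles diverge:

$$C_g=\frac1{2\varepsilon}\int_0^1\mathrm dx\,(1-x^2)^{-1-\varepsilon},\qquad\hat C_g=\frac{(-4-i0)^{-\varepsilon}\,\Gamma(-\varepsilon)^2}{4\,\Gamma(1-2\varepsilon)} .$$

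With $L=\ln2$, the real parts through $\mathcal O(\varepsilon^0)$ are

$$\begin{aligned}
B_+=\hat B_s&=\tfrac1\varepsilon+2,&B_-=\hat B_g&=\tfrac1\varepsilon+2-2L,\\
4Y_s=4\hat Y_s&=-\tfrac1\varepsilon-3+\tfrac{\pi^2}{4},&4Y_g=4\hat Y_g&=-\tfrac1\varepsilon-3+2L,\\
4C_g&=-4^{-\varepsilon}\big(\tfrac1{\varepsilon^2}-\tfrac{\pi^2}{6}\big),&4\hat C_g&=4^{-\varepsilon}\big(\tfrac1{\varepsilon^2}-\tfrac{2\pi^2}{3}\big),
\end{aligned}$$

and $C_s=\hat C_s=-\pi^2/8$.

### 2.3 Virtual gauge corrections

We use the background-field Feynman gauge, which gives the usual S-matrix [14]. Every reducible diagram contains either a vanishing vertex from Sec. 2.1 or an overall $f^{abc}$, which does not interfere with $\Theta^{ab}$.

The external legs give no correction. On the scalar legs it is proportional to $B_++2B_+'=0$. On the gluon legs, massless loops are scaleless and massive loops cancel against the decoupling of $\alpha_s$.

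What remains is the scalar self-energy, expanded to second order in the background field. Its propagators are $(\Pi^2-1)^{-1}$ and $(\Pi^2g^{\mu\nu}+2[\Pi^\mu,\Pi^\nu])^{-1}$, where $\Pi$ is the covariant momentum. Let the internal gluon start with momentum $\ell$ and the internal scalar with $p-\ell$. Call their generators $T_g$ and $T_s$, and put $F_i^{\mu\nu}=k_i^\mu e^\nu-e^\mu k_i^\nu$.

We normalise the tree to $-1$ for each ordering of the external gluons. The expansion then gives these rules:

- An external gluon contributes $2y\,T_s$ on the scalar line and $-2(y-F_i)T_g$ on the gluon line.
- Two gluons at the same point of either line contribute $+1$ times the product of its generators.
- A gluon at an end vertex replaces the sum of the scalar momenta there by $e^\mu(2T_s+T_g)$.

In channel $R$, the symmetrised products $T_sT_s$, $T_sT_g$ and $T_gT_g$ give the tree colour tensor times

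$$c_{ss}=C_r-\tfrac12C_R\equiv\kappa_R,\qquad c_{sg}=\tfrac12(C_R-C_A),\qquad c_{gg}=C_A-\tfrac12C_R .\tag{6}$$

The first follows from $[T^c,[T^c,\Theta]]=C_R\Theta$. Colour conservation, $T=T_s+T_g$, gives the other two through $c_{ss}+c_{sg}=C_r-C_A/2$ and $c_{sg}+c_{gg}=C_A/2$. No higher invariants of $r$ can therefore appear.

The denominators are

$$g_0=\ell^2,\quad g_1=(\ell-k_1)^2,\quad g_2=(\ell-2p)^2,\quad s_{0,2}=(\ell\mp p)^2-1,\quad s_{1,3}=(\ell\mp q)^2-1 .$$

The first vertex is $V=2p-\ell$. The contractions involving $F_i$ are

$$\begin{aligned}
e\cdot(y-F_1)\cdot V&=-y^2-2+\tfrac12(g_0-g_1),\\
-(\ell+k_2)\cdot(y-F_1)\cdot V&=y\left[\tfrac12(g_0+g_1)-6\right],\\
-\ell\cdot(y-F_2)(y-F_1)\cdot V&\to N\equiv(y^2+2)s_0-g_1+(D-8)y^2 ,
\end{aligned}$$

where the last line uses Eq. (4). The gluon loop closed on a seagull requires $\mathrm{tr}\,(y-F_2)(y-F_1)=Dy^2+4$.

All boxes reduce by partial fractions, because

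$$s_0+s_2=2g_0,\qquad g_0+g_2-2s_0=4,\qquad g_0+g_1-s_0-s_3=2 .$$

The first identity introduces two further integrals,

$$E_1=\int_\ell\frac1{g_0^2s_0}=-\frac1{2\varepsilon}+1,\qquad E_2=\int_\ell\frac{y^2}{g_0^2s_0s_1}=\frac14\int_0^1\mathrm dx\,\ln\frac{2-x}{x}=\frac L2 .$$

The table lists all diagrams. The letters indicate whether each external gluon sits on the scalar line ($s$), on the gluon line ($g$) or at a vertex ($v$).

| Class | Colour factor | Integrand | Reduction | Real part |
|---|---|---|---|---|
| $ss$ | $c_{ss}$ | $\frac{(g_0-4)(s_1+4y^2)}{g_0s_0s_1s_2}$ | $\hat B_s+4\hat Y_s-4E_1-16E_2$ | $\frac2\varepsilon-5+\frac{\pi^2}4-8L$ |
| $vs$ | $2c_{ss}+c_{sg}$ | $\frac{-4y^2}{g_0s_0s_1}$ | $-4Y_s$ | $\frac1\varepsilon+3-\frac{\pi^2}4$ |
| $vv$ | $4c_{ss}+4c_{sg}+c_{gg}$ | $\frac{-1}{g_0s_1}$ | $-B_-$ | $-\frac1\varepsilon-2+2L$ |
| $vg$ | $2c_{sg}+c_{gg}$ | $\frac{4y^2+8-2g_0+2g_1}{g_0g_1s_0}$ | $4Y_g+8C_g+2(B_+-B_-)$ | $8C_g-\frac1\varepsilon-3+6L$ |
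| $sg$ | $c_{sg}$ | $\frac{y^2(24-2g_0-2g_1)}{g_0g_1s_0s_3}$ | $20Y_s-24Y_g$ | $\frac1\varepsilon+3+\frac{5\pi^2}4-12L$ |
| $gg$ | $c_{gg}$ | $\frac{s_0g_1+4N}{s_0g_0g_1g_2}-\frac{Dg_1+4Dy^2+16}{g_0g_1g_2}$ | $(1-D)(\hat B_g+4\hat Y_g)-8\hat C_g-2(B_+-\hat B_g)+2(D-8)(Y_g-\hat Y_g)$ | $3-8\hat C_g-4L$ |

The colour-weighted sum is $4^{-\varepsilon}W$, with

$$W=-\Big(7+\frac{\pi^2}4\Big)c_{ss}+\Big(-\frac4{\varepsilon^2}-\frac4\varepsilon-8+\frac{5\pi^2}3\Big)c_{sg}+\Big(-\frac4{\varepsilon^2}-\frac2\varepsilon-2+\frac{5\pi^2}3\Big)c_{gg}.$$

We quote corrections relative to the $D$-dimensional tree cross section, in units of $(\alpha_s/\pi)(\pi\mu^2/m^2)^\varepsilon\,\Gamma(1+\varepsilon)$. The loop factor is $g_s^2/16\pi^2$ and the interference supplies a factor 2, so the virtual correction is $W/2$. With Eq. (6),

$$\delta^{\rm V}=-\Big(\frac72+\frac{\pi^2}8\Big)\kappa_R+C_A\Big(-\frac1{\varepsilon^2}+1+\frac{5\pi^2}{12}\Big)-C_R\Big(\frac1{2\varepsilon}+\frac32\Big).\tag{7}$$

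### 2.4 Real corrections

With three final partons, a scalar line with more than one vertex has a single external gluon at one of its ends, so the diagram vanishes. Only the seagull followed by a gluon splitting survives. For three gluons this gives, up to a phase,

$$\mathcal M=g_s^3\,\mathcal V\left[\frac{f^{abe}\Theta^{ec}}{s_{12}}+\text{cyclic}\right],\qquad\mathcal V=2(e_1\cdot e_2)(k_1\cdot e_3)+\text{cyclic}.$$

Let $x_i$ be the gluon energies and $z_i=1-x_i=s_{jk}/4$, so that $\sum z_i=1$. Define

$$a=z_1z_2+z_2z_3+z_3z_1,\qquad b=z_1z_2z_3,\qquad X=x_1x_2x_3=a-b .$$

The three-momenta form a triangle of area $\sqrt b$. If all polarisations lie in its plane, then $|\mathcal V|=4\sqrt b\,(1-a)/X$. If only $e_i$ does, and the other two point along the same one of the $D-3$ normal directions, then $|\mathcal V|=4\sqrt b/x_i$. All other configurations vanish. Since $\sum x_i^{-2}=[(1-a)^2+4b]/X^2$, we find

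$$\sum|\mathcal V|^2=16(D-2)\,b\left[Q+\mathcal O(\varepsilon)\frac b{X^2}\right],\qquad Q=\sum_i\frac1{x_i^2}-\frac{2b}{X^2}=\frac{1+\sum z_i^4}{2X^2}.$$

The $\mathcal O(\varepsilon)$ term leads to a bounded integrand and can be dropped.

Relative to the tree, each colour structure in $\mathcal M$ has squared norm $C_A$, and each pair has overlap $C_A-C_R/2$. The colour sum is therefore $(C_Aa^2/b^2-C_R/b)/16$. Including the phase space and the symmetry factors,

$$\delta^{ggg}=\frac13\Big(1-\frac{\pi^2\varepsilon^2}6\Big)\int\mathrm dz_1\mathrm dz_2\;b^{-\varepsilon}\Big(C_A\frac{a^2}b-C_R\Big)Q .\tag{8}$$

At fixed $z_3=z$ we have $z_1z_2=x_1x_2-z$ and

$$\int_z^1\frac{\mathrm dx_1}{x_1x_2}=-\frac{2\ln z}{1+z},\qquad\int_z^1\frac{\mathrm dx_1}{(x_1x_2)^2}=\frac{2(1-z)}{z(1+z)^2}-\frac{4\ln z}{(1+z)^3}.$$

Partial fractions in $z$ then give the finite integrals

$$\int\frac bX=\frac52-\frac{\pi^2}4,\qquad\int\frac b{X^2}=\frac34-\frac{\pi^2}{16},\qquad\int\frac{b^2}{X^2}=\frac{15\pi^2}{16}-\frac{37}4 .\tag{9}$$

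The $C_R$ term of Eq. (8) follows from these and from $\int b^{-\varepsilon}/x_i^2=-1/(2\varepsilon)-1$. For the $C_A$ term, $a=X+b$ gives

$$\frac{a^2Q}{b}=\frac{1+\sum z_i^4}{2b}+(2X+b)\sum_i\frac1{x_i^2}-\frac{4b}X-\frac{2b^2}{X^2}.$$

The first term is a sum of Dirichlet integrals and contributes $\frac1{\varepsilon^2}+\frac{11}{6\varepsilon}+\frac{73}{12}-\frac{2\pi^2}3$, including the prefactor of Eq. (8). The second integrates to $41/12$, and the last two are in Eq. (9). Thus

$$\delta^{ggg}=C_A\Big(\frac1{\varepsilon^2}+\frac{11}{6\varepsilon}+\frac{181}{18}-\frac{23\pi^2}{24}\Big)+C_R\Big(\frac1{2\varepsilon}+\frac32-\frac{\pi^2}{24}\Big).\tag{10}$$

For $gq\bar q$ the seagull is contracted with the quark current. With $z_3=s_{q\bar q}/4=z$ and $z_1=(1-z)t$,

$$\delta^{gq\bar q}=T_Fn_f\int_0^1\mathrm dz\,\frac{(1-z)^{1-2\varepsilon}}{z^{1+\varepsilon}}\int_0^1\frac{\mathrm dt}{[t(1-t)]^{\varepsilon}}\Big[1-\frac{2t(1-t)}{1-\varepsilon}\Big]=-T_Fn_f\Big(\frac2{3\varepsilon}+\frac{16}9\Big).\tag{11}$$

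The only pole left in the sum of Eqs. (7), (10) and (11) is $\beta_0/(2\varepsilon)$. Coupling renormalisation replaces it by $\frac12\beta_0\ln(\mu^2/4m^2)$, which establishes Eq. (2).

Besides the cancellation of poles in every channel, there are three checks.

- For $C_r=C_F$ and $C_R=0$, Eq. (2) reproduces the gauge part of Eq. (2.20) of Ref. [7], once the stop is decoupled from $\alpha_s$.
- For $C_R=0$ and $C_R=C_A$, Eq. (10) coincides with the ${}^1S_0$ quarkonium results in Eqs. (23a) and (27) of Ref. [9].
- Replacing the abelian constant $-7/2-\pi^2/8$ in Eq. (7) by its fermionic value $-5+\pi^2/4$ reproduces the singlet and octet virtual corrections in Eqs. (22) and (26) of Ref. [9].

### 2.5 Quartic and Yukawa loops

A quartic coupling gives a complex scalar $\phi_j$ of mass $M_j$, possibly $\phi$ itself, a mass matrix $\delta M^2$ bilinear in $\phi^\dagger$ and $\phi$. Let $\Theta_j^{ab}$ be the anticommutator of its generators. Define $\lambda_R^{(j)}$ as the coefficient of the projection of $\mathrm{tr}(\delta M^2\,\Theta_j^{ab})$ on $\phi^\dagger\Theta^{ab}\phi$ in channel $R$.

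By the rules of Sec. 2.3, the closed loop changes the amplitude by the fraction $-\lambda_R^{(j)}(\hat B_j+4\hat Y_j)/16\pi^2$. Eq. (5) then yields

$$\Delta_R^\lambda=\sum_j\frac{\lambda_R^{(j)}}{8\pi^2}\,\mathrm{Re}\Big[1-M_j^2\arcsin^2\frac1{M_j}\Big].\tag{12}$$

Next let $\phi$ couple to two distinct fermions of masses $M_{1,2}$, with chiral couplings $h_{L,R}$. Define

$$h^2=\tfrac12(|h_L|^2+|h_R|^2),\qquad\omega=M_1M_2\,\mathrm{Re}(h_Lh_R^*)/h^2,\qquad\rho=M_1^2+M_2^2+2\omega .$$

The colour factors $c_{11},c_{12},c_{22}$ are defined as in Sec. 2.3. One inserts the symmetrised fermion generators between the two Yukawa colour tensors and projects on the tree.

Let $N_{11}$ be one quarter of the Dirac trace with both gluons on line 1, divided by $h^2$. Let $N_{12}$ be the same with one gluon on each line. Put $P_0=P_2(0)$, $P_\pm=P_1(\pm p)$ and $P_q=P_1(q)$, and define $A_1=\frac12(P_++P_q)$ and $A_2=\frac12(P_0+P_2(k_2))$. Evaluating the traces with the help of Eq. (4) gives

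$$\begin{aligned}
2N_{11}&=(P_q+2+4y^2)(P_0+\rho+1)+P_+P_--P_+-P_-,\\
2N_{12}&=\rho(4y^2+1)+2\omega-2A_1A_2+A_1+A_2+4\varepsilon y^2 .
\end{aligned}$$

The last term multiplies a finite integral and drops out. The boxes reduce through $P_++P_--2P_0=2(1-\delta)$ and $A_2-A_1=\delta$. In units of $h^2/8\pi^2$, their contributions to the amplitude relative to the tree are

$$\begin{aligned}
\int_\ell\frac{2N_{11}}{P_0P_+P_qP_-}&=Z+\frac{\rho+1}{1-\delta}\,(B_++2C_1+4Y_1-Z)+B_--2C_1,\\
\int_\ell\frac{-2N_{12}}{P_0P_+P_qP_2(k_2)}&=B_++B_--C_1-C_2-\frac{4\rho(Y_1-Y_2)+(\rho+2\omega)(C_1-C_2)}{\delta},
\end{aligned}$$

where $Z=\hat B_1+2\hat C_1+4\hat Y_1$. The minus sign in front of $N_{12}$ reflects the opposite fermion flow on line 2.

Wave-function renormalisation adds $(c_{11}+2c_{12}+c_{22})[(\rho-1)B_+'-B_+]$. This cancels the ultraviolet pole of each colour structure. Inserting Eq. (5), we obtain

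$$\Delta_R^h=\frac{h^2}{4\pi^2}\,\mathrm{Re}\,(c_{11}U_{11}+c_{12}U_{12}+c_{22}U_{22}),\tag{13}$$

with

$$\begin{aligned}
U_{11}&=\Phi-1-2C_1+2(1-M_1^2)\Big[\hat C_1+\frac{\rho+1}{1-\delta}(C_1-\hat C_1)\Big],\\
U_{12}&=2\Phi+\frac2\delta\Big\{[(\rho-1)M_1^2-2\omega]C_1-[(\rho-1)M_2^2-2\omega]C_2\Big\},\\
\Phi&=(\rho-1)\big[B_+'+\tfrac12(B_+-B_-)\big].
\end{aligned}$$

$U_{22}$ follows from $U_{11}$ by $M_1\leftrightarrow M_2$. The cases $\delta=0,\pm1$ are understood as limits.

**SUSY-QCD.** Take $\phi=\tilde t_1=\cos\theta\,\tilde t_L+\sin\theta\,\tilde t_R$ and $n_f=5$. Write the $D$-term potential as $\frac12g_s^2(\sum\xi_{ij}\tilde q_i^\dagger T^a\tilde q_j)^2$, where $\xi$ is the chirality matrix $\mathrm{diag}(1,-1)$ of each flavour, rotated to the mass basis. Then

$$\lambda_R^{(j)}=g_s^2\big(\xi_{1j}^2\,\kappa_R+\tfrac12\xi_{11}\xi_{jj}\,\delta_{R,\mathbf 8}\big),\qquad h=g_s,\qquad\omega=-M_1M_2\sin2\theta ,\tag{14}$$

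with $M_1=m_t/m$, $M_2=m_{\tilde g}/m$ and $(c_{11},c_{12},c_{22})=(c_{ss},c_{sg},c_{gg})$.

Eqs. (2) and (12)–(14) are the complete one-loop SUSY-QCD coefficients at threshold. For an unmixed stop in the singlet channel, Eq. (12) gives $(\alpha_s/\pi)C_F(\frac12-\frac{\pi^2}8)$, again in agreement with Ref. [7].

### 2.6 Sommerfeld factor and matching

The one-loop potential in channel $R$ at separation $x$ is [15]

$$V_R(x)=-\frac{\kappa_R\alpha_C}{x}\Big[1+\frac{\alpha_C}{4\pi}\big(a_1+2\beta_0\ln(\mu_Cxe^{\gamma_E})\big)\Big],\qquad a_1=\frac{31}9C_A-\frac{20}9T_Fn_f ,$$

with $\alpha_C=\alpha_s(\mu_C)$. In this subsection $n_f$ counts the quarks that are light compared with the exchanged momentum, and their masses are neglected.

The corresponding Green function is known [16]. For completeness we derive a convenient form of the Sommerfeld factor. With $\eta=\kappa_R\alpha_C/v$, it is

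$$S_R=\frac{2\pi\eta}{1-e^{-2\pi\eta}}\Big\{1+\frac{\alpha_C}{4\pi}\Big[\Big(a_1+2\beta_0\ln\frac{\mu_C}{mv}\Big)\Xi_0+2\beta_0\,\Xi_1\Big]\Big\},\tag{15}$$

$$\Xi_0=1+\pi\eta-\pi\eta\coth\pi\eta,\qquad\Xi_1=\sum_{n\ge1}\frac{\eta^2}{n^2+\eta^2}\Big(\frac{\pi\eta}n-2\sum_{j=1}^n\frac1j\Big).$$

Let $k=mv/2$, and let $F_0$ and $G_0$ be the regular and irregular Coulomb functions. Variation of constants shows that a perturbation $\delta V$ changes $S_R$ by the fraction $-(2m/k)\int\mathrm dx\,\delta V\,F_0G_0$.

We therefore need $J(s)=\int\frac{\mathrm dx}x(2kx)^sF_0G_0$. For $-1<s<0$, write the integrand as the real part of $F_0(G_0+iF_0)$ and rotate $x$ to the imaginary axis. The integral representation of a product of Whittaker functions [17] gives

$$J(s)=-\frac{\Gamma(2+s)}2\int_0^\infty\mathrm du\,\frac{\sin(\eta u+\frac{\pi s}2)}{e^u-1}\;{}_2F_1\Big(-s,1+s;2;\frac{-1}{e^u-1}\Big).$$

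After subtracting the value at $\eta=0$, which is $\frac12\Gamma(s)\sin\frac{\pi s}2$, we can expand under the integral:

$$e^{\gamma_Es}J(s)=\frac\pi4-\frac12\int_0^\infty\mathrm du\,\frac{\sin(\eta u+\frac{\pi s}2)-\sin\frac{\pi s}2}{e^u-1}\big[1-s\,e^u\ln(1-e^{-u})\big]+\mathcal O(s^2).$$

Termwise integration in powers of $e^{-u}$ gives $4\eta\,e^{\gamma_Es}J=\Xi_0+s\,\Xi_1+\mathcal O(s^2)$, and Eq. (15) follows.

Eq. (1) can be combined with a fixed-order calculation that keeps the full velocity dependence. For the same coupling and final states,

$$(\sigma v)^{\rm Full}=(\sigma v)^{\rm NLO}+(\sigma v)_0\sum_Rw_R\Big[H_R(S_R-1)-\frac{\pi\kappa_R\alpha_s}v\Big].\tag{16}$$

This retains the entire fixed-order result and contains all terms of relative order $\alpha_s(\alpha_s/v)^n$. A colour-summed one-loop calculation fixes only $\sum_Rw_RH_R$, so it cannot supply the products $(H_R-1)(S_R-1)$.

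## 3 Impact on the annihilation cross section and the relic density

All numbers below are direct evaluations of the formulae above. Percentages use $\alpha_s=0.085$.

**General coloured scalars.** With gauge interactions only, the ratio of Eq. (1) to the Sommerfeld-corrected tree result is $1+(\alpha_s/\pi)\bar K(v)$, where

$$\bar K(v)=\frac{\sum_Rw_RS_RK_R}{\sum_Rw_RS_R}.$$

At this order the leading $S_R$ suffices. For $v\gg\alpha_s$ the channels have weights $w_R$. For $v\to0$ only the attractive channels survive, with weights proportional to $w_R\kappa_R$. For $\mu=m$ and $n_f=6$ we find:

| $r$ | $K_{\mathbf 1}$ | $K_{\mathbf 8}$ | $K_{\mathbf{27}}$ | $\bar K(v\gg\alpha_s)$ | $\bar K(v\to0)$ |
|---|---|---|---|---|---|
| $\mathbf 3$ | 0.63 | 6.50 | – | 4.82 | 0.63 |
| $\mathbf 6$ | −8.84 | −2.97 | 6.81 | 1.19 | −5.79 |
| $\mathbf 8$ | −7.26 | −1.39 | 8.39 | 2.52 | −4.32 |
| $\mathbf{10}$ | −21.46 | −15.59 | −5.81 | −10.56 | −13.51 |

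A change of $\mu$, of $n_f$ or of the coupling scheme shifts all entries equally, so their differences cannot be removed by such choices.

- The correction varies with velocity by 11% for triplets and by about 19% for sextets and octets. No fixed hard scale makes the Sommerfeld approximation accurate to 3% at both ends.
- The correction differs between triplets and decuplets by about 40%. For decuplets at $\mu=m$ it is −29% at large and −37% at small velocity, so higher orders may also matter there.

The Sommerfeld factor remains the larger effect at small $v$, but it is not a few-percent approximation for general coloured scalars.

**Stops.** For a right-handed stop with the other superpartners decoupled, Eqs. (2), (12) and (14) give

$$H_{\mathbf 8}-H_{\mathbf 1}=\frac{\alpha_s}\pi\Big(\frac{19}4+\frac{3\pi^2}{16}\Big)\approx18\% .$$

A small colour-summed correction thus results from a cancellation between the two channels. If $\frac27H_{\mathbf 1}+\frac57H_{\mathbf 8}=1$, the singlet is corrected by −13% and the octet by +5%.

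The Sommerfeld effect undoes this cancellation. At $\alpha_C/v=0.2$, typical of freeze-out, $S_{\mathbf 1}=2.06$ and $S_{\mathbf 8}=0.90$. The singlet share rises from 0.29 to 0.48, and the cross section falls by 3.4%. The reduction reaches 13% as $v\to0$.

In the scenario of Refs. [5,6] this process supplies 47% of the effective cross section. The scaling $\Omega\propto1/\langle\sigma_{\rm eff}v\rangle$ then suggests a shift of one to two percent, above the Planck uncertainty. This is only an estimate, since we have not solved the Boltzmann equation. We have also not reproduced the 3% figure of those papers, which refers to finite velocity, the $\overline{\rm DR}$ coupling and four final-state flavours.

**Bound states.** The same coefficients give the one-loop annihilation widths of S-wave bound states in any attractive channel of dimension $d_R$,

$$\Gamma_R=|\psi_R(0)|^2\,(\sigma v)_0\,\frac{d_r^2}{d_R}\,w_RH_R .$$

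These can replace the tree-level widths used in calculations such as Ref. [4].

**Final states with photons.** For $\gamma g$ the colour factors are $(c_{ss},c_{sg},c_{gg})=(C_r-\frac12C_A,\frac14C_A,0)$. In Eq. (8), the factor $\frac13(C_Aa^2/b-C_R)$ becomes $\frac12C_Ab/z_3^2$, which symmetrises to $\frac16C_A(a^2/b-2)$. Eq. (11) and the coupling counterterm are halved. For $\gamma\gamma$ only $c_{ss}=C_r$ remains. The gauge corrections are therefore

$$K_{\gamma g}=\frac{K_g}2-\Big(\frac72+\frac{\pi^2}8\Big)C_r+\Big(\frac74+\frac{\pi^2}{48}\Big)C_A,\qquad K_{\gamma\gamma}=-\Big(\frac72+\frac{\pi^2}8\Big)C_r .$$

The $\gamma g$ channel contributes 7% in the scenario of Ref. [5] and was left uncorrected there.

Our $K_{\gamma\gamma}$ exceeds Eq. (2.18) of the arXiv version of Ref. [7] by $(2-\pi^2/4+2\ln2)C_F$. This is exactly the sum of rows i to l2 in their Table I at $C_A=0$. Those diagrams survive the abelian limit and appear to have been omitted from their diphoton result.

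## 4 Conclusion

We have obtained the one-loop S-wave annihilation coefficients for complex coloured scalars in any representation and colour channel, including quartic and Yukawa loops. They complete the Sommerfeld-resummed cross section at next-to-leading order for $v\sim\alpha_s$, both in SUSY-QCD and in this wider class of models. Their dependence on the two Casimirs shows that a small colour-summed correction in one scenario does not justify the Sommerfeld approximation at the percent level.

Velocity-suppressed terms are not computed here and can be restored through Eq. (16). Thermal effects, bound-state formation and massive final states must be added separately in a relic density calculation.
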